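# Multiple Soft-Gluon Showers for Baryon Number Violating Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a shower for any number of soft gluons radiated from a baryon number violating vertex. The terms it neglects obey the same $1/N_c^2$ bound as those neglected in an ordinary dipole shower. We show that dipoles of positive strength cannot reproduce even the second gluon. However, the total negative emission rate for massless quarks is a constant, $\frac32\ln2$, so events can be generated with weights $\pm8^t$, where $t$ is the soft evolution variable. This holds for all kinematics, multiplicities and collinear cut-offs. We also treat massive partons, derive exact colour flow weights for gluino decay, and obtain the three-quark generating functional at full colour through third order.

## 1 Introduction

Supersymmetric models without R-parity can contain the superpotential term

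$$
\tfrac12\lambda''_{ijk}\,\epsilon^{c_1c_2c_3}\,\overline U^i_{c_1}\overline D^j_{c_2}\overline D^k_{c_3}. \tag{1}
$$

Its signals are largely hadronic, so searches rely on simulations of the QCD radiation from three colour lines meeting at an $\epsilon$ tensor. We call this a junction.

Dreiner, Richardson and Seymour [1] calculated the pattern of one soft gluon for these processes and implemented it in HERWIG by choosing colour partners at random. In gluino decay they shared out the interference between colour flows by the prescription of [2]. PYTHIA has a junction hadronization model [3] and a dipole shower which is also based on the one-gluon pattern [4].

For baryon number conserving processes much more is available. A dipole shower describes any number of energy-ordered soft gluons, including non-global logarithms, up to $1/N_c^2$ corrections [5,6]. The usual large-$N_c$ derivation does not apply to a three-legged junction, which exists only for $N_c=3$. General full-colour methods [7–9] could in principle be used. These either evolve Wilson lines and produce no events, or carry off-diagonal colour information at a cost which rises quickly with multiplicity.

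The closest results come from small-$x$ physics. Praszałowicz and Rostworowski [10] calculated the two-gluon component of a baryon and left open whether it admits a probabilistic cascade. The evolution of a baryon was studied further in [11]. Gerasimov and Grabovsky [12] found that a three-quark Wilson loop evolves into products of a dipole and a three-quark loop, and suggested closing the equation by formal factorization. Our Eqn. 13 is the time-like counterpart of their operator equation, and we do not claim its structure as new. Its kernels are not positive, so it does not by itself define a shower.

Here we bound the terms lost by factorization and show that negative rates are unavoidable in a dipole description. We then calculate their total and use it to construct an event generator with bounded weights. To our knowledge this is the first colour flow shower for these processes with controlled accuracy beyond one gluon.

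Section 2 sets up the soft approximation and Section 3 applies it to the decays and hard processes. The algorithm is given in Section 4 and compared with full-colour results in Section 5. The appendices contain the colour algebra and the treatment of masses. All our results are analytic.

## 2 Monte Carlo Simulations

### 2.1 Soft Emission

We consider soft gluons strongly ordered in energy, at arbitrary angles. Recoil and hard collinear splittings are outside this approximation. We omit Coulomb phases, which cancel in decays to massless partons. Throughout $N_c=3$ and $C_F=4/3$.

For a parton $a$ of velocity $v_a$ and a gluon $k$ of direction $n_k$, define

$$
z_a=\frac{v_a^\perp}{\sqrt2\,\xi_a},\qquad W_{ab}=|z_a-z_b|^2, \tag{2}
$$

where

- $\xi_a=1-v_a\cdot n_k$,
- $v_a^\perp$ is the real two-component projection of $v_a$ transverse to $n_k$,
- $W_{ab}$ is the dipole radiation function used in [1], equal to $(1-\cos\theta_{ab})/\xi_a\xi_b$ for massless partons.

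Our colour identities use only the fact that the $z_a$ are real vectors. They therefore hold with any collinear regulator applied to the $z_a$.

Incoming partons are treated as outgoing ones in the conjugate representation. The emission operator and its square on colour singlet states are

$$
\mathbf J^c=\sqrt{\frac2{N_c}}\sum_a z_aT_a^c,\qquad
\mathbf J^\dagger\!\cdot\mathbf J=\sum_{a<b}\tau_{ab}W_{ab},\qquad
\tau_{ab}=-\frac2{N_c}T_a\cdot T_b . \tag{3}
$$

The generating functional $G$ is the average of $\prod_k u(k)$ over the emitted gluons, where $0\le u\le1$ depends on direction. If $u$ is zero in some region and one elsewhere, $G$ is the probability that the region is empty. For $n$ hard partons with colour density matrix $\rho$ we have $G=\mathrm{tr}(\rho\,\mathbf G_n)$, with the standard evolution [7,8]

$$
\partial_t\mathbf G_n=\int_k\Big[u(k)\,\mathbf J^\dagger\!\cdot\mathbf G_{n+1}\mathbf J-\tfrac12\{\mathbf J^\dagger\!\cdot\mathbf J,\mathbf G_n\}\Big],\qquad \mathbf G_n(0)=1 . \tag{4}
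$$

Here $\int_k=\int d\Omega_k/4\pi$, and $t=(N_c/\pi)\int\alpha_s\,d\omega/\omega$ is integrated over the range of gluon energies.

It is convenient to encode $\rho$ in the function $F(U)=\mathrm{tr}(\rho\,U_1\otimes\cdots\otimes U_n)$, with one $SU(3)$ matrix for each parton. Let $L_a^c$ and $R_a^c$ be the first-order differential operators which replace $U_a$ by $T^cU_a$ and $U_aT^c$. Set $L^c=\sum_az_aL^c_a$ and $R^c=\sum_az_aR^c_a$. Eqn. 4 then says that $G$ is $e^{t\mathcal L}F$ evaluated at $U=1$, where

$$
\mathcal L=\frac1{N_c}\int_k\Big[2u(k)\,U_k^{cd}L^c\!\cdot R^d-L^c\!\cdot L^c-R^c\!\cdot R^c\Big]. \tag{5}
$$

The adjoint matrix $U_k^{cd}$ can be removed with the Fierz identity

$$
U_k^{cd}\,T^cMT^d=\tfrac12\Big[U_k\,\mathrm{tr}(U_k^\dagger M)-\frac{M}{N_c}\Big], \tag{6}
$$

which holds for fundamental generators and any $3\times3$ matrix $M$.

### 2.2 Example: a $q\bar q$ Pair

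A singlet pair is described by $\hat S_{ab}=\mathrm{tr}(U_aU_b^\dagger)/N_c$. Eqn. 6 gives

$$
\mathcal L\hat S_{ab}=\int_kW_{ab}\Big[u\,\hat S_{ak}\hat S_{kb}-\hat S_{ab}+\frac{1-u}{N_c^2}\hat S_{ab}\Big]. \tag{7}
$$

To iterate this we need the action of $\mathcal L$ on products. Since it is of second order, it acts on each factor separately, and in addition gives for each pair of factors an interference term $\int_kI(F,F')$, with

$$
I=\frac2{N_c}\Big[u\,U_k^{cd}\big(L^cF\cdot R^dF'+L^cF'\cdot R^dF\big)-L^cF\cdot L^cF'-R^cF\cdot R^cF'\Big]. \tag{8}
$$

This term can be bounded without taking $N_c\to\infty$. Let $F=\langle\psi|U|\psi\rangle$ for any normalized singlet $\psi$, and write its one-gluon pattern as $\langle\mathbf J^\dagger\!\cdot\mathbf J\rangle=(2C_F/N_c)W_F$. By Schur's lemma, for each polarization the $N_c^2-1$ vectors $\sum_az_aT_a^c|\psi\rangle$ are orthogonal and have equal norms. Bessel's inequality for the unit vector $U|\psi\rangle$ gives

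$$
\sum_c|L^cF|^2\le\frac{C_FW_F}{N_c^2-1}=\frac{W_F}{2N_c},
$$

and similarly for $R^cF$. As $U_k^{cd}$ is orthogonal, the Cauchy–Schwarz inequality yields

$$
|I(F,F')|\le\frac4{N_c^2}\sqrt{W_FW_{F'}} . \tag{9}
$$

Dropping $I$ and the last term of Eqn. 7 gives the dipole shower, whose generating functional obeys [6]

$$
\partial_tS_{ab}=\int_kW_{ab}\,[\,u\,S_{ak}S_{kb}-S_{ab}\,],\qquad S_{ab}(0)=1 . \tag{10}
$$

By *leading-colour accuracy* we shall mean that only these two types of term are dropped. This is a statement about the evolution equation, and not a bound on the accumulated error of an observable.

## 3 Colour Flows in R-parity Violation

### 3.1 Decays

#### 3.1.1 Chargino and Neutralino Decays

Three quarks from a colourless parent are in the state $|\epsilon\rangle=\epsilon^{c_1c_2c_3}/\sqrt6$, described by $\hat B_{123}=\langle\epsilon|U_1\otimes U_2\otimes U_3|\epsilon\rangle$. From now on $(i,j,l)$ is a cyclic permutation of the three legs.

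Let $|i\rangle=T_i^c|\epsilon\rangle\otimes|c\rangle$ be the state with a gluon attached to leg $i$. Colour conservation gives

$$
\sum_i|i\rangle=0,\qquad\langle i|i\rangle=C_F,\qquad\langle i|j\rangle=-\tfrac12C_F . \tag{11}
$$

The overlaps are not small. However, the first relation implies

$$
|i\rangle\langle j|+|j\rangle\langle i|=|l\rangle\langle l|-|i\rangle\langle i|-|j\rangle\langle j|,
$$

so the interference terms can be eliminated exactly:

$$
\sum_{a,b=1}^3z_a\!\cdot z_b\,|a\rangle\langle b|=\sum_iK_i\,|i\rangle\langle i|,\qquad
K_i=(z_i-z_j)\cdot(z_i-z_l)=\tfrac12(W_{ij}+W_{il}-W_{jl}). \tag{12}
$$

The kernels have the following properties.

- Their sum is $W_0=\frac12(W_{12}+W_{13}+W_{23})$, the one-gluon pattern of [1].
- $K_i$ has the collinear singularity of an ordinary dipole end along leg $i$. It is integrable along the other legs.
- $K_i+K_j=W_{ij}\ge0$, so at most one is negative in any direction.

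Eqn. 6 gives $\langle i|U|i\rangle=\frac12N_c(\hat S_{ik}\hat B_{kjl}-\hat B_{ijl}/N_c^2)$. Hence, as in [12],

$$
\mathcal L\hat B_{123}=\int_k\sum_iK_i\Big[u\,\hat S_{ik}\hat B_{kjl}-\hat B_{123}+\frac{1-u}{N_c^2}\hat B_{123}\Big]. \tag{13}
$$

The last term has the same coefficient as in Eqn. 7. Moreover Eqn. 9 was proved for any singlet, so it covers the interference of a junction with a dipole. At leading-colour accuracy, and for any number of gluons, the generating functional therefore obeys

$$
\partial_tB_{123}=\int_k\sum_iK_i\,[\,u\,S_{ik}B_{kjl}-B_{123}\,],\qquad B_{123}(0)=1 . \tag{14}
$$

This describes a cascade whose states, or colour flows, consist of three chains of dipoles ending on a junction. Junction leg $i$ emits at the signed rate $K_i$. The gluon then takes the place of $i$ at the junction and forms a new dipole with it.

#### 3.1.2 Squark Decays

The derivation made no assumption about masses, so it applies with the decaying squark as leg 0. In its rest frame $z_0=0$. For massless quarks, with $\theta$ measured from quark 1,

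$$
K_1=\frac1{1-\cos\theta},\qquad K_2=\frac1{1+\cos\theta},\qquad K_0=-\frac12 . \tag{15}
$$

The sum $K_1+K_2$ is the quark–quark dipole taken as the starting point in [4]. The squark leg emits isotropically at a negative rate.

#### 3.1.3 Gluino Decays

The amplitude is $\sum_im_i|i\rangle$, where the gluino, labelled $k$, carries the adjoint index, and $m_i$ is the sum of the diagrams in which it couples to quark $i$.

The matrix elements of $\mathbf G_4$ between the states $|i\rangle$ are real. Indeed the kinematic factors are real, and each closed colour graph reduces to a rational number by the Fierz identity and the expansion of $\epsilon\epsilon$ in Kronecker deltas. As $\mathbf G_4$ is also Hermitian, only $\mathrm{Re}\,m_am_b^*$ contributes, and the argument leading to Eqn. 12 applies again. In terms of the projectors $P_i=|i\rangle\langle i|/C_F$, we may replace the density matrix without approximation by

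$$
\rho=\sum_ip_iP_i,\qquad p_i\propto\sum_{\rm spins}\mathrm{Re}\big[(m_i-m_j)(m_i-m_l)^*\big],\qquad\sum_ip_i=1 . \tag{16}
$$

No prescription for non-planar terms is needed. Since $p_i+p_j\ge0$ and $\mathrm{tr}(\rho P_i)=(1+3p_i)/4\ge0$, at most one weight is negative, and $\sum_i|p_i|\le5/3$.

Using Eqn. 33 of Appendix A, the exact pattern of a soft gluon radiated from this state is

$$
\mathrm{tr}(\rho\,\mathbf J^\dagger\!\cdot\mathbf J)=\sum_ip_iV_i-\tfrac19W_0,\qquad
V_i=W_{ik}+\tfrac12(W_{kj}+W_{kl}+W_{jl}). \tag{17}
$$

Here $V_i$ is the pattern of the flow with a dipole $(ik)$ and a junction $(kjl)$.

In [1] the flows are chosen with probabilities $f_i\propto\sum_{\rm spins}|m_i|^2$. To compare, take massless quarks and heavy degenerate right-handed squarks. The $m_i$ are then proportional to the spinor products $(\tilde g\,q_i)(q_jq_l)$, which sum to zero by the Schouten identity. Thus $2\,\mathrm{Re}\,m_jm_l^*=|m_i|^2-|m_j|^2-|m_l|^2$, and

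$$
p_i=2f_i-\tfrac13 . \tag{18}
$$

In this limit the earlier prescription gives only half of the true deviation from equal weights. By Eqn. 17 this already affects the first gluon.

### 3.2 Hard Processes

Single gaugino and gluino production follow by crossing. In resonant squark production, gluons with energies well above the squark width $\Gamma$ are radiated independently in the production and the decay [13]. Each baryon number violating stage is then a junction with one massive leg.

There are two limitations. With two coloured incoming partons the neglect of Coulomb phases is an additional approximation, as in ordinary dipole showers. Also, gluons with energies below $\Gamma$ can see two directly connected junctions, which is the case whose one-gluon pattern is given in [1]. We do not treat it here.

## 4 Event Generation in R-parity Violation

### 4.1 Negative Rates are Necessary

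After one gluon $k$ has been emitted from three massless quarks, Eqn. 12 shows that the state has the form of Eqn. 16, with $p_i=K_i/W_0$ evaluated at $k$. The exact pattern of the second gluon is therefore Eqn. 17. In it the dipole $W_{jl}$ has strength

$$
\tfrac12p_i-\tfrac1{18}. \tag{19}
$$

The second term is a $1/N_c^2$ correction, but the first is present at leading colour.

These strengths are unique for generic $k$. Suppose that $\sum_{a<b}c_{ab}W_{ab}$ vanishes identically, and let the second gluon approach parton $a$. The $1/\theta^2$ and $1/\theta$ singularities give

$$
\sum_{b\ne a}c_{ab}=0,\qquad\sum_{b\ne a}c_{ab}z_b=0 .
$$

In this limit the three $z_b$ are the stereographic images of the other partons, projected from $a$. They lie on a line only if the four directions lie on a circle. Otherwise every $c_{ab}$ vanishes.

It follows that no shower radiating from dipoles of non-negative strength can reproduce the second gluon at generic points with $K_i<0$, even at leading colour. This includes random mixtures of such dipoles. When the quarks are at $120^\circ$, Eqn. 35 of Appendix B shows that $K_i<0$ in a cone of half-angle $60^\circ$ opposite quark $i$. The three cones cover three quarters of the sphere.

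For example, take $k$ opposite quark 1, so that $p=(-\frac13,\frac23,\frac23)$. For a second gluon normal to the decay plane, $V=(\frac{13}4,\frac52,\frac52)$ and $\sum p_iV_i=\frac94$. Any probabilistic choice among the three flows gives at least $\frac52$.

### 4.2 The Total Negative Rate

Write $K_i=K_i^+-K_i^-$ for the positive and negative parts, and let $\nu_i=\int_kK_i^-$. Since $K_i/\omega^2$ is Lorentz invariant, so is the measure $K_i\,d\Omega$.

Any three distinct light-like directions can be Lorentz transformed into any other three. We may therefore take $v_i=-\hat x$ and $v_j=-v_l=\hat y$. If $x$ and $y$ are the corresponding components of $n_k$, then

$$
K_i=-\frac{x}{(1+x)(1-y^2)} .
$$

Putting $y=\sqrt{1-x^2}\cos\phi$ and using $\int_0^{2\pi}d\phi/(1-y^2)=2\pi/|x|$, we obtain

$$
\nu_i=\frac12\int_0^1\frac{dx}{1+x}=\frac12\ln2 . \tag{20}
$$

The negative rate is thus finite without a collinear cut-off, and is independent of the parton directions.

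In Appendix B we show that for arbitrary masses $\nu_i\le\frac12\ln2$ if leg $i$ is massless, and $\nu_i\le\frac12(1+\ln2)$ otherwise. An emission never adds a junction or a massive leg. If the junction starts with $n_m$ massive legs, the negative rate of the whole event therefore never exceeds

$$
\bar\nu=\tfrac12(3\ln2+n_m). \tag{21}
$$

### 4.3 The Algorithm

General methods for signed splitting kernels are known [14]. The new input is Eqn. 21, which allows us to fix the size of the weight in advance.

Let $0\le r\le1$ be an acceptance probability, which may depend on the gluon direction, the emitter and the current flow. In the basic shower $r=0$ within a cut-off angle of the partons in the emitting dipole or junction, and $r=1$ elsewhere. Start with sign $\sigma=+1$ and evolve downwards in energy, with three competing processes.

1. Each dipole $(ab)$ emits with density $rW_{ab}\,dt\,d\Omega/4\pi$, and is replaced by $(ak)$ and $(kb)$.
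2. Each junction leg $i$ emits with density $rK_i^+\,dt\,d\Omega/4\pi$. The junction $(ijl)$ is replaced by the dipole $(ik)$ and the junction $(kjl)$.
3. At the constant rate $\bar\nu$, the sign $\sigma$ is reversed. At each reversal, leg $i$ emits as in step 2 with probability $(rK_i^-/\bar\nu)\,d\Omega/4\pi$. With the remaining probability the partons are left unchanged.

The event is given the weight

$$
w=\sigma\,e^{2\bar\nu t}=\pm\,(8\,e^{n_m})^t . \tag{22}
$$

The probabilities in step 3 sum to at most one by Eqn. 21. With the cut-off, the total rate grows at most linearly with multiplicity, so the evolution terminates with probability one.

To verify the algorithm, fix a history of emissions, $m$ of which come from step 3. Let $R_+$ be the total rate of steps 1 and 2, and let $\nu=\sum_i\int_krK_i^-$. The probability density of the history is

$$
\prod|\text{kernel}|\;\exp\Big[-\int_0^t(R_++\nu)\,dt'\Big],
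$$

where each kernel is $rW_{ab}$ or $rK_i$. Reversals without emission form a Poisson process of rate $\bar\nu-\nu$, so their average sign is $\exp[-2\int(\bar\nu-\nu)dt']$. Multiplying by this and by $(-1)^me^{2\bar\nu t}$ gives the weighted density

$$
\prod(\text{kernel})\;\exp\Big[-\int_0^t(R_+-\nu)\,dt'\Big]. \tag{23}
$$

This is the product of the signed kernels with their Sudakov factors. For the basic shower it is precisely the iterative solution of Eqns. 10 and 14 with the cut-off.

This is our main result. For chargino and neutralino decays to massless quarks, the complete leading-colour soft cascade is generated with weights $\pm8^t$, using a number of branchings linear in the multiplicity. The variance of any observable bounded by one is at most $64^t$, uniformly in the cut-off. For $\alpha_s=0.1$ and a factor of 50 in energy, $t\simeq0.37$ and $|w|\simeq2.2$.

For squark decay to massless quarks $|w|=(8e)^t$. For gluino decay we choose the initial flow with probability proportional to $|p_i|$, and include the sign of $p_i$ and a further factor $\sum_i|p_i|\le5/3$.

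### 4.4 Colour Correction and Hadronization

The shower can be improved by an acceptance factor, in the spirit of the colour corrections for $q\bar q$ showers in [15]. Let $W_{\rm flow}$ be the sum of all the signed kernels of the current flow, and $W_0$ the pattern of the three original triplets. Outside the cut-off take

$$
r=\max\Big\{0,\;1-\frac{W_0}{9W_{\rm flow}}\Big\}. \tag{24}
$$

For the first gluon $r=8/9=2C_F/N_c$. For the second, $W_{\rm flow}=V_i$. The inequality $W_{ij}\le2W_{ik}+2W_{kj}$ gives $W_0\le2V_i$, so $r>0$ and the total rate is $V_i-W_0/9$, in agreement with Eqn. 17.

The first two gluons in chargino, neutralino and squark decays, and the first in gluino decay, are then exact at $N_c=3$. By unitarity so are the virtual terms of the same order. Later total rates change by at most $W_0/9$, and the weight is still given by Eqn. 22.

Every event ends as three chains attached to a junction. This is the input required by the hadronization models of [1,3], so the same colour connections can be used for radiation and for hadronization.

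## 5 Full-Colour Results

We now solve Eqn. 4 for three triplets through third order, and so find the first error of Eqn. 14 which is not an overall colour factor.

For any symmetric array of numbers $A_{ab}$, let $\mathbf A_n=\sum_{a<b}\tau_{ab}A_{ab}$. In Appendix A we prove

$$
\mathbf J^\dagger\!\cdot\mathbf A_{n+1}\mathbf J=\tfrac12\{\mathbf J^\dagger\!\cdot\mathbf J,\mathbf A_n\}+\sum_{a<b}\tau_{ab}W_{ab}\,(A_{ak}+A_{kb}-A_{ab}), \tag{25}
$$

which is the energy-ordered form of the double-soft formula of [16]. Take $A_{ab}=\int_k(1-u)W_{ab}$. At $t=0$, Eqns. 4 and 25 give

$$
\partial_t\mathbf G_n=-\mathbf A_n,\qquad
\partial_t^2\mathbf G_n=\mathbf A_n^2-\sum_{a<b}\tau_{ab}A'_{ab},
$$

where $A'_{ab}=\int_kuW_{ab}(A_{ak}+A_{kb}-A_{ab})$. Eqn. 10 gives $s_{ab}\equiv-\ln S_{ab}=tA_{ab}+\frac12t^2A'_{ab}+O(t^3)$. Hence

$$
\mathbf G_n=\exp\Big(-\sum_{a<b}\tau_{ab}s_{ab}\Big)+O(t^3). \tag{26}
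$$

For three triplets $\tau_{ij}=4/9$, so $G=e^{-4s/9}+O(t^3)$ with $s=s_{12}+s_{13}+s_{23}$. One more iteration of Eqn. 4 gives the third order. Define

$$
X_i=s_{ik}+s_{jl},\qquad y_i=\tfrac12\big(s-s_{1k}-s_{2k}-s_{3k}-X_i\big),\qquad d_i=\tfrac12(X_l-X_j).
$$

Then $s_{ij}-s_{ik}-s_{kj}=y_i+d_i$ and $s_{il}-s_{ik}-s_{kl}=y_i-d_i$. Using $W_{ij}=K_i+K_j$, the three dipole equations sum to

$$
-\tfrac12\partial_ts=\int_k\sum_iK_i\big[u\,e^{y_i}\cosh d_i-1\big]. \tag{27}
$$

By Eqn. 12 the exact equation is

$$
\partial_t\ln G=\frac89\int_k\sum_iK_i\Big[u\,\frac{\mathrm{tr}(P_i\mathbf G_4)}G-1\Big].
$$

Eqns. 26 and 33 give $\mathbf G_4/G=e^{\mathbf Y}+O(t^3)$, with

$$
\mathbf Y=\tfrac23s-\tfrac13\sum_is_{ik}-\tfrac23\sum_iX_iP_i .
$$

The $P_i$ project onto three directions at $120^\circ$ in a plane. In the state $P_i$ the mean of $\mathbf Y$ is therefore $y_i$, and its variance is $\frac49\cdot\frac3{16}(X_j-X_l)^2=d_i^2/3$. Thus

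$$
\tfrac98\,\partial_t\ln G=\int_k\sum_iK_i\big[u\,(e^{y_i}+\tfrac16d_i^2)-1\big]+O(t^3). \tag{28}
$$

Subtracting Eqn. 27 leaves $-\frac13\int_ku\sum_iK_id_i^2+O(t^3)$. Comparing the coefficients of $X_i^2$ and $X_iX_j$ shows that

$$
\sum_iK_i(X_j-X_l)^2=\Big|\sum_iX_i\,(z_j-z_l)\Big|^2 .
$$

Integrating over $t$, we obtain the full-colour result

$$
\ln G=-\frac49\,s-\frac2{81}\,t^3\Delta+O(t^4),\qquad
\Delta=\int_ku(k)\,\Big|\sum_i(A_{ik}+A_{jl})(z_j-z_l)\Big|^2\ \ge0 . \tag{29}
$$

For a $q\bar q$ pair the one-gluon colour space is one-dimensional, with $\tau_{ak}=\tau_{kb}=1$ and $\tau_{ab}=-1/9$. The same steps give $\ln G_{ab}=-\frac89s_{ab}+O(t^4)$ for its exact functional, so

$$
G=\sqrt{G_{12}G_{13}G_{23}}\;\exp\Big[-\frac2{81}t^3\Delta+O(t^4)\Big]. \tag{30}
$$

The first departure from the square root of three $q\bar q$ systems can thus only lower a gap probability. It vanishes when two legs coincide, as it must for an antitriplet diquark. It is the three-quark analogue of the colour quadrupole term evaluated for $gq\bar q$ and $ggg$ in [17].

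For the basic shower put $\delta_{123}=\ln B_{123}+s/2$. Eqns. 14 and 27 give, to all orders,

$$
\partial_t\delta_{123}=\int_ku\sum_iK_i\,e^{y_i}\big[e^{\delta_{kjl}-\delta_{123}}-\cosh d_i\big], \tag{31}
$$

so that $\delta=-t^3\Delta/24+O(t^4)$. The shower reproduces the sign and angular structure of the new term. After the overall factor $8/9$ its coefficient is $3/81$ instead of $2/81$, the difference being due to the neglected $1/N_c^2$ terms. The combination

$$
G=B_{123}^{16/27}\,(S_{12}S_{13}S_{23})^{4/27}\,\big[1+O(t^4)\big] \tag{32}
$$

removes this difference. Gap probabilities which are exact in colour through third order can therefore be obtained from the basic showers alone.

Finally, one comparison holds to all orders in $t$. At first order in $1-u$, Eqn. 25 shows that $\mathbf G_n=1-\sum_{a<b}\tau_{ab}s_{ab}$ solves Eqn. 4, with $s_{ab}$ obeying the linearized Eqn. 10. At the same order $\delta=0$, because the source in Eqn. 31 is quadratic in $d_i$. The exact inclusive gluon density is therefore $8/9$ of that in the basic shower, at every order. The corresponding small-$x$ statement is the sum of three pomerons found in [11,12].

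## 6 Conclusion

We have extended the simulation of baryon number violating decays from one soft gluon to any number, at the colour accuracy of an ordinary dipole shower. Negative rates are necessary, but their total is bounded by a constant, so the size of the event weight does not depend on the multiplicity or the cut-off. The colour flow weights in gluino decay are fixed exactly by the decay amplitudes. For the other decays, an acceptance factor makes the first two gluons exact in colour, and Eqn. 32 gives the full-colour generating functional through third order.

A complete event generator would also need recoil and hard collinear splittings. These, and the shower from two directly connected junctions, remain to be treated.

## Appendix A: Colour Identities

Three triplets and an octet form two singlets, in which the pair $(jl)$ is an antitriplet or a sextet. The first is $|i\rangle$. The values of $T_j\cdot T_l$ on them are $-\frac23$ and $\frac13$, so $T_j\cdot T_l=\frac13-P_i$. The relation $(T_i+T_k)^2=(T_j+T_l)^2$ gives $T_i\cdot T_k=T_j\cdot T_l-\frac56$. Together with Eqn. 11,

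$$
\tau_{jl}=\tfrac23P_i-\tfrac29,\qquad\tau_{ik}=\tfrac23P_i+\tfrac13,\qquad\mathrm{tr}(P_iP_j)=\tfrac14 . \tag{33}
$$

To prove Eqn. 25, note that $[T_a^c+T_b^c,\tau_{ab}]=0$ and $[T_a^c,[T_a^c,\tau_{ab}]]=N_c\tau_{ab}$. For two of the original partons, summing over polarizations,

$$
\mathbf J^\dagger\!\cdot\tau_{ab}\mathbf J-\tfrac12\{\mathbf J^\dagger\!\cdot\mathbf J,\tau_{ab}\}
=-\tfrac12[\mathbf J^c,[\mathbf J^c,\tau_{ab}]]=-W_{ab}\tau_{ab}. \tag{34}
$$

On singlets which include the new gluon, $\tau_{ak}=2T_a^2/N_c-\sum_{b\ne a,k}\tau_{ab}$. The right-hand side vanishes on singlets of the original partons. Applying Eqn. 34 to it gives

$$
\mathbf J^\dagger\!\cdot\tau_{ak}\mathbf J=\sum_{b\ne a,k}W_{ab}\tau_{ab}.
$$

Multiplying these two identities by $A_{ab}$ and $A_{ak}$ and summing gives Eqn. 25.

## Appendix B: Massive Partons

Suppose first that leg $j$ is massive, and go to its rest frame, where $z_j=0$. This equals the average of $z_j$ over massless partons with uniformly distributed directions. The average converges absolutely and vanishes by azimuthal symmetry about $n_k$.

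Now $K_i$ is affine in $z_j$, so $K_i^-$ is convex in $z_j$. Hence $\nu_i$ is at most its average over massless legs $j$. The same argument applies to leg $l$ in its own rest frame. If leg $i$ is massless, Eqn. 20 then gives $\nu_i\le\frac12\ln2$.

It remains to consider massive $i$ with massless $j$ and $l$. In the rest frame of $i$, let $2\beta\le\pi$ be the angle between $j$ and $l$. Let $x$ be the component of $n_k$ along their bisector, so that $\xi_j+\xi_l=2-2x\cos\beta$. A massless leg placed opposite the bisector would have the kernel

$$
\tilde K=\frac{(1+\cos\beta)(\cos\beta-x)}{(1+x)\,\xi_j\xi_l}. \tag{35}
$$

The kernel of the massive leg is

$$
K_i=z_j\cdot z_l=\frac{\cos\beta\,(\cos\beta-x)}{\xi_j\xi_l}-\frac12
=\frac{(1+x)\cos\beta}{1+\cos\beta}\,\tilde K-\frac12 . \tag{36}
$$

The factor multiplying $\tilde K$ lies between zero and one. Therefore $K_i^-\le\tilde K^-+\frac12$, and Eqn. 20 gives $\nu_i\le\frac12(1+\ln2)$.
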